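# An exact formula for the Stokes constant of generalized standard maps, and transversality for all values of the parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá and Martín expressed the difference of the two distinguished solutions of the inner equation of a generalized standard map through undetermined constants, which might vanish. We give an exact integral formula for the leading constant, valid for every inner equation in their class. It shows that the constant is nonzero, in every degree, whenever the coefficients of the nonlinearity have one sign. We also prove a non-perturbative counterpart. For the maps with force $\varepsilon x-\sum_{j\ge2}b_jx^j$, $b_j\ge 0$, both primary symmetric homoclinic orbits are transversal for every $\varepsilon>0$. This includes the Devaney–Nitecki conjecture on the area-preserving Hénon map.

## 1. Introduction

### 1.1 The theorem of Baldomá and Martín

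A generalized standard map is
$$F(x,p)=(x+p+f(x),\;p+f(x)),\qquad f(0)=0,\quad f'(0)=\varepsilon=4\sinh^2(h/2). \tag{1}$$
Its exponentially small separatrix splitting as $h\to0$ is studied through the inner equation $\phi(z+1)-2\phi(z)+\phi(z-1)=-N(\phi(z))$. In the variable $y=iz$, with $u(y)=\phi(-iy)$, this reads
$$2u(y)-u(y+i)-u(y-i)=N(u(y)). \tag{2}$$
Let $n\ge2$ and $r=2/(n-1)$, and let $G(v)=\sum G_kv^k$ converge near $0$. There is a polynomial case (P) and a trigonometric case (T):

| | $N(u)$ | $v$ | $\ell$ | $c^{\,n-1}$ | $\gamma$ |
|---|---|---|---|---|---|
| (P) | $u^n-\sum_{k>n}G_ku^k$ | $u$ | $r+2$ | $r(r+1)$ | $rc$ |
| (T) | $e^{(n-1)u}-\sum_{k\ge n}G_ke^{ku}$ | $e^u$ | $2$ | $r$ | $r$ |

Fix a root $c$. We use the following results of [2] (Proposition 3.2, Theorems 3.3 and 3.4, and Proposition 6.2 of the arXiv version), rewritten in the variable $y$.

**(F1)** Equation (2) has a formal solution with first term $cy^{-r}$ in case (P) and $\log(cy^{-r})$ in case (T), followed by smaller terms $y^{-kr}\log^jy$. For even $n$ it is unique. For odd $n$ the coefficient of $y^{1-\ell}$ is free, and changing it amounts to translating $y$.

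**(F2)** Let $u_0$ be the truncation of this series to $k\le n$. For large $\rho$ there are unique holomorphic solutions $u_\pm$ on $\{|\operatorname{Re}y|\pm\operatorname{Im}y>\rho\}$ with $u_\pm=u_0+O(|y|^{-r-2})$. Branches are continued from $y>0$. In the notation of [2], $u_+$ is $\phi^{\rm s}$ and $u_-$ is $\phi^{\rm u}$.

**(F3)** In a sector around the positive $y$-axis,
$$u_--u_+=\zeta_1\sum_{k<0}p^1_ke^{2\pi ky}+\zeta_2\sum_{k<0}p_k^2e^{2\pi ky}.$$
Here $\zeta_1=O(|y|^{1-\ell})$, and $y^{-\ell}\zeta_2$ tends to a constant of modulus $1/((2\ell-1)|\gamma|)$. If $G$ depends analytically on a parameter, so do the $p^j_k$.

Statement (F3) is the main theorem of [2]. It gives
$$u_-(y)-u_+(y)=(K+o(1))\,y^{\ell}e^{-2\pi y}\qquad(\operatorname{Re}y\to+\infty,\ |\operatorname{Im}y|\le1), \tag{3}$$
where the *Stokes constant* $K$ is a fixed multiple of $p^2_{-1}$, with $|p_{-1}^2|=(2\ell-1)|\gamma K|$. A translation of $y$ multiplies $K$ by a nonzero factor. We normalize by setting the free coefficient in (F1) equal to zero.

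### 1.2 Previous results

The paper [2] does not prove that $K\neq0$. It computes $K$ numerically for $N=u^3$ and $N=u^7$.

Borel-plane methods for particular equations go back to Hakim–Mallick [11], Suris [17] (semistandard and cubic maps) and Chernov [5]. Gelfreich and Sauzin [10] proved $K\ne0$ for $N=u^2$. The idea of using positivity in the Borel plane comes from this line of work. Martín, Sauzin and Seara [15] treated perturbations of the McMillan map. Individual equations can also be checked by validated numerics. I know of no earlier proof of non-vanishing for all $n$.

For the maps themselves, asymptotic splitting formulas as $h\to0$ are proved in [8, 9, 15]. The recent preprint of Baldomá, Gil-Rams and Martín [3] treats this asymptotic problem for generalized standard maps, including the Hénon map. I have seen only an excerpt of [3], and nothing below depends on it.

Asymptotic formulas give transversality only for sufficiently small $h$. For the Hénon map $(X,Y)\mapsto(a-Y-X^2,X)$, a conjecture going back to Devaney and Nitecki [6] (see [14]) asserts that there is a transversal homoclinic point for every $a>-1$. Partial ranges are due to Fontich [7], Brown [4] and Kirchgraber–Stoffer [14], who reach $a\ge-0.866$ with computer assistance. The asymptotic results cover $a$ sufficiently close to $-1$.

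### 1.3 New results

Let $w$ and $V$ be the Borel transforms of $-u'$ and $N'(u)$. They are continuous functions on $(0,2\pi)$, defined in §2.

**Theorem 1 (exact formula).** *In both cases, for every $n\ge2$ and every $G$, the integral*
$$J=\int_0^\pi\!\!\int_0^\pi w(s)\,w(t)\,V(2\pi-s-t)\,ds\,dt$$
*converges absolutely, and*
$$K=\frac{iJ}{(2\ell-1)\gamma},\qquad |p^2_{-1}|=|J|.$$

**Theorem 2 (non-vanishing).** *Let $n\ge2$ be arbitrary.*

*(a) In both cases, if $c>0$ and all $G_k\le0$, then $w>0$ and $V>0$ on $(0,2\pi)$. Hence $J>0$ and $K\neq0$.*

*(b) For $N(u)=u^n$,*
$$|p_{-1}^2|\ \ge\ \frac{2\pi^{2r+3}\,(r(r+1))^{r}}{(r+1)\,\Gamma(r)^2}.$$

*(c) In both cases, for arbitrary $G$, the set of $\mu\in\mathbb C$ for which the Stokes constant of $\mu G$ vanishes is discrete.*

Some hypothesis on $G$ is needed in (a). For $N(u)=u^3/(1+u^2/2)$ the function $\sqrt2/y$ solves (2) exactly, so $K=0$.

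**Theorem 3 (transversality for all $h$).** *Let $P(x)=\sum_{j\ge2}b_jx^j\not\equiv0$ be entire, with all $b_j\ge0$. Let $\varepsilon>0$ be arbitrary and let $f(x)=\varepsilon x-P(x)$ in (1). Then the branch of the unstable manifold that leaves the origin into $x>0$ meets each of the symmetry curves $\{p=0\}$ and $\{2p+f(x)=0\}$. Its first intersection with each curve is a transversal homoclinic point.*

The $b_j$ may depend on $\varepsilon$ in any way. So Theorem 3 covers both maps studied numerically in [2], namely $f=\varepsilon(x-x^3)$ and $f=\varepsilon(x-x^3)-\varepsilon^2x^7$. The Lazutkin invariants computed there are nonzero for every $h>0$.

**Corollary 4.** *The Hénon map $(X,Y)\mapsto(a-Y-X^2,X)$ has transversal homoclinic points for every $a>-1$.*

*Proof.* The substitution $x=X+1+\sqrt{1+a}$ turns $X_{k+1}+X_{k-1}=a-X_k^2$ into $x_{k+1}-2x_k+x_{k-1}=\varepsilon x_k-x_k^2$, with $\varepsilon=2\sqrt{1+a}$. Apply Theorem 3. ∎

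Theorem 3 does not cover trigonometric maps, and it gives no estimate of the splitting angle. Its proof, in §5, is independent of §§2–4 and of [2].

## 2. The Borel transform on $(0,2\pi)$

For large $R$ let $H_\pm=\{|y|\ge R,\ \pm\operatorname{Im}y\ge0\}$. Call a pair $\Phi=(\Phi_+,\Phi_-)$ *admissible* if:

- $\Phi_\pm$ is holomorphic near $H_\pm$ and is $O(|y|^{-\alpha})$ on $H_\pm$ for some $\alpha>0$;
- $\Phi_--\Phi_+=O(y^Me^{-2\pi y})$ as $y\to+\infty$, for some $M$.

Admissible pairs form an algebra. Define a complex measure $\mu_\Phi$ as follows. On the upper and lower halves of the counterclockwise circle $|\eta|=R$ it is $\Phi_\pm(\eta)\,d\eta/2\pi i$. On the two real rays $|\eta|\ge R$, oriented from left to right, it is $(\Phi_--\Phi_+)(\eta)\,d\eta/2\pi i$. Set
$$\widehat\Phi(s)=\int e^{s\eta}\,d\mu_\Phi(\eta),\qquad 0<s<2\pi. \tag{4}$$
This function is continuous, and by Cauchy's theorem it does not depend on $R$. By Hankel's formula, the transform of $y^{-\alpha}$ is $s^{\alpha-1}/\Gamma(\alpha)$.

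For $m\in L^1_{\rm loc}[0,2\pi)$, write $\Psi\doteq m$ if for every $b\in(0,2\pi)$
$$\Psi(y)=\int_0^be^{-sy}m(s)\,ds+O(e^{-b\operatorname{Re}y})\qquad(y\to\infty,\ \arg y=\pi/4).$$
Convolution means $(m_1*m_2)(s)=\int_0^sm_1(t)m_2(s-t)\,dt$.

**Lemma 5.** *Let $\Phi$ be admissible.*

1. *If $\Psi\doteq m$, then $\Psi$ determines $m$ almost everywhere. If $\Psi_j\doteq m_j$, then $\Psi_1\Psi_2\doteq m_1*m_2$.*
2. *We have $\Phi_+\doteq\widehat\Phi$, $\ \Phi_+'\doteq-s\widehat\Phi$ and $\Phi_+(\cdot\pm i)\doteq e^{\mp is}\widehat\Phi$.*
3. *If $\Phi_\pm=(C+o(1))y^{-\alpha}$ with $\alpha>0$, then $\widehat\Phi(s)=(C+o(1))s^{\alpha-1}/\Gamma(\alpha)$ as $s\to0$.*
4. *If $\Phi_--\Phi_+=(C+o(1))y^Me^{-2\pi y}$ as $y\to+\infty$, with $M\ge0$, then $\widehat\Phi(2\pi-s)=(C+o(1))\frac{\Gamma(M+1)}{2\pi i}s^{-M-1}$ as $s\to0$.*

*Items 3 and 4 also hold with $O(1)$ in place of $C+o(1)$.*

*Proof.* 1. Suppose $0\doteq m$. The function $\int_0^be^{(b-s)y}m(s)\,ds$ is entire of exponential type. It is bounded on $\operatorname{Re}y\le0$ and on the ray $\arg y=\pi/4$. The two remaining sectors have opening less than $\pi$, so by Phragmén–Lindelöf it is bounded, hence constant. It tends to $0$ as $y\to-\infty$, so it vanishes and $m=0$ on $(0,b)$.

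For products, multiply the two integrals over $(0,b)$. The part with $s+t>b$ is $O(e^{-b\operatorname{Re}y})$.

2. Cauchy's formula in $H_+$ and Cauchy's theorem in $H_-$ give $\Phi_+(y)=\int(y-\eta)^{-1}d\mu_\Phi(\eta)$ for $\operatorname{Im}y\ge R+1$. Admissibility gives $\int_0^b\int|e^{s\eta}|\,d|\mu_\Phi|\,ds<\infty$. By Fubini's theorem,
$$\int_0^be^{-sy}\widehat\Phi(s)\,ds=\Phi_+(y)-e^{-by}\int\frac{e^{b\eta}}{y-\eta}\,d\mu_\Phi(\eta).$$
The last integral and its $y$-derivative are bounded on $\operatorname{Im}y\ge R+1$. All three claims follow.

3. Subtract $Cy^{-\alpha}$ and take $R=1/s$ in (4). The circle and the negative ray contribute $o(s^{\alpha-1})$. The positive ray contributes $O(e^{-1/s})$.

4. The circle and the negative ray contribute $O(1)$. The positive ray contributes $\frac1{2\pi i}\int_R^\infty(C+o(1))\eta^Me^{-s\eta}d\eta$.

The same estimates prove the $O(1)$ versions. ∎

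## 3. Proof of Theorem 1

Put $q_\pm=-u_\pm'$. By (F1), (F2) and Cauchy estimates on unit discs,
$$q_\pm\sim\gamma y^{1-\ell},\qquad N'(u_\pm)\sim\ell(\ell-1)y^{-2},\qquad v_\pm\sim cy^{-r}\qquad\text{on }H_\pm .$$
As $y\to+\infty$, we have $N''=O(y^{\ell-4})$ on the segment from $u_+(y)$ to $u_-(y)$. So (3) and a Cauchy estimate give
$$q_--q_+=(2\pi K+o(1))y^\ell e^{-2\pi y},\qquad N'(u_-)-N'(u_+)=O(y^{2\ell-4}e^{-2\pi y}).$$
Thus $q$ and $N'(u)$ are admissible, and so is $v$. Define $w=\widehat q$ and $V=\widehat{N'(u)}$. Since $\ell\ge2$, Lemma 5 gives, as $s\to0$,
$$\begin{aligned}
w(s)&\sim w_0s^{\ell-2},& w(2\pi-s)&=(w_1+o(1))s^{-\ell-1},\\
V(s)&\sim\ell(\ell-1)s,& V(2\pi-s)&=O(s^{3-2\ell}),
\end{aligned} \tag{5}$$
where $w_0=\gamma/\Gamma(\ell-1)$ and $w_1=-iK\,\Gamma(\ell+1)$.

Differentiating (2) gives $2q(y)-q(y+i)-q(y-i)=N'(u)q$. By Lemma 5 and continuity,
$$\kappa(s)w(s)=(V*w)(s)\quad\text{on }(0,2\pi),\qquad\kappa(s)=4\sin^2(s/2). \tag{6}$$
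The proof rests on the symmetry $\kappa(2\pi-s)=\kappa(s)$, which gives (6) a conserved quantity.

**The conserved quantity.** On the triangle $T=\{s,t>0,\ s+t<2\pi\}$ let
$$I(s,t)=w(s)w(t)V(2\pi-s-t).$$
By (5), $I$ is bounded outside any neighbourhood of the three vertices, and $I=O((s+t)^{-1})$ near the origin. Hence
$$J(b)=\iint_{(0,b)\times(0,2\pi-b)}I\,ds\,dt$$
converges absolutely for $0<b<2\pi$, and $J=J(\pi)$.

Let $b<b'$. Cancel the common part of the two rectangles, and add the triangle $T\cap\{s>b,\ t>2\pi-b'\}$ to both remaining parts. This gives
$$J(b')-J(b)=\iint_{T\cap\{b<s<b'\}}I-\iint_{T\cap\{2\pi-b'<t<2\pi-b\}}I .$$
By (6), the two terms equal
$$\int_b^{b'}w(s)\kappa(2\pi-s)w(2\pi-s)\,ds\qquad\text{and}\qquad\int_b^{b'}w(2\pi-s)\kappa(s)w(s)\,ds .$$
They coincide, so $J(b)$ is constant.

**The limit $b\to0$.** The part of $J(b)$ with $t\le\pi$ tends to $0$, because $I$ is integrable on $(0,\pi)^2$. In the rest put $s=b\xi$ and $t=2\pi-b\tau$, with $0<\xi<1<\tau<\pi/b$. By (5), $|b^2I|\le C\tau^{-\ell}$ and
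$$b^2I\to w_0w_1\,\ell(\ell-1)\,\xi^{\ell-2}\tau^{-\ell-1}(\tau-\xi).$$
Dominated convergence gives
$$J=w_0w_1\,\ell(\ell-1)\Big(\frac1{(\ell-1)^2}-\frac1{\ell^2}\Big)=w_0w_1\frac{2\ell-1}{\ell(\ell-1)}=-i(2\ell-1)\gamma K.\qquad∎$$

## 4. Proof of Theorem 2

In both cases $N'(u)=\sum_{k\ge n-1}\beta_kv^k$ with $\beta_{n-1}>0$. Choose $R$ so large that $|v_\pm|\le\delta$ on $H_\pm$, with $\delta$ smaller than the radius of convergence. Then $|\mu_{v^k}|\le k\delta^{k-1}|\mu_v|$, so (4) may be summed term by term. With Lemma 5 this gives
$$V=\sum_{k\ge n-1}\beta_k\,\widehat v^{\,*k}. \tag{7}$$
Also $-v'=q$ in case (P) and $-v'=qv$ in case (T). Hence
$$s\,\widehat v=w\quad\text{in case (P)},\qquad s\,\widehat v=w*\widehat v\quad\text{in case (T)}. \tag{8}$$

**(a)** The left side of (2) is formally $(2-2\cos\partial_y)u$, an operator with real coefficients. So the normalized formal solution has real coefficients, and uniqueness in (F2) gives $u_-(y)=\overline{u_+(\bar y)}$. By (4), $w$, $V$ and $\widehat v$ are real. By Lemma 5(3), $w$ and $\widehat v$ are positive near $0$.

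Suppose $s_0<2\pi$ is the first zero of $\min(w,\widehat v)$. All $\beta_k\ge0$, so (7) gives $V>0$ on $(0,s_0)$. Then (6) gives $w(s_0)>0$, and (8) gives $\widehat v(s_0)>0$. This is a contradiction. So $w$, $\widehat v$ and $V$ are positive on $(0,2\pi)$, and Theorem 1 applies.

**(b)** Different roots $c$ give solutions differing by a root of unity, so take $c>0$. Here $u_\pm=cy^{-r}+O(|y|^{-r-2})$. Put $g(s)=cs^{r-1}/\Gamma(r)$. By (2), Lemma 5 and part (a),
$$\kappa\,\widehat u=\widehat u^{\,*n},\qquad\widehat u>0,\qquad \widehat u=g\,(1+O(s^2))\quad(s\to0).$$
Let $e=\max(0,1-\widehat u/g)\in[0,1]$, and let $m=\sup_{(0,2\pi)}e(s)/s^2<\infty$.

We have $g^{*(n-1)}=r(r+1)s$ and $nr=r+2$. Using $\kappa\le s^2$ and $\prod(1-e_i)\ge1-\sum e_i$, we get
$$s^2\widehat u\ \ge\ \widehat u^{\,*n}\ \ge\ g^{*n}-nm\,g^{*(n-1)}*(s^2g)=s^2g\Big(1-\frac{r+1}{r+3}\,ms^2\Big).$$
Thus $m\le\frac{r+1}{r+3}m$, so $m=0$ and $\widehat u\ge g$. By (7) and (8), $w\ge cs^r/\Gamma(r)$ and $V\ge(r+1)(r+2)s$. The bound now follows from Theorem 1, from $c^2=(r(r+1))^r$, and from
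$$\int_0^\pi\!\!\int_0^\pi s^rt^r(2\pi-s-t)\,ds\,dt=\frac{2\pi^{2r+3}}{(r+1)^2(r+2)}.$$

**(c)** By (F3), the constant $p^2_{-1}$ of $\mu G$, normalized as in [2], is analytic on every disc in $\mu$. At $\mu=0$ it is nonzero by (a). This holds for every root $c$, since for $G=0$ changing $c$ only multiplies $v$ by a root of unity. ∎

**Remark.** In case (P), $J$ can be found without knowing $u_\pm$. By (7) and (8) it depends only on $\widehat u$, which is the unique continuous solution of
$$\kappa\widehat u=\widehat u^{\,*n}-\sum G_k\widehat u^{\,*k},\qquad \widehat u=\widehat{u_0}+O(s^{r+1}).$$
Indeed, the difference $d$ of two solutions satisfies $\kappa d=V_1*d$ with $V_1\sim(r+1)(r+2)s$. On a short interval this multiplies $\sup|d|s^{-r-1}$ by at most $\frac{r+1}{r+3}+o(1)$, so $d=0$ there. Gronwall's inequality extends this to $(0,2\pi)$.

## 5. Proof of Theorem 3

In this section $x,y,\psi$ denote real sequences, multiplied pointwise. They are indexed by $\Lambda=\mathbb Z$ or $\Lambda=\mathbb Z+\frac12$. Put $(\sigma,k_0)=(1,0)$ in the first case and $(\sigma,k_0)=(-1,\frac12)$ in the second.

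The points $(x_k,\,x_k-x_{k-1})$ form an orbit of (1) exactly when
$$Ax=P(x),\qquad (Ax)_k=(2+\varepsilon)x_k-x_{k+1}-x_{k-1}. \tag{9}$$
A nonzero solution in $\ell^2(\Lambda)$ is a homoclinic orbit, and so it decays exponentially. A common tangent vector of the stable and unstable manifolds gives an exponentially decaying solution of the linearized equation. So the orbit is transversal if
$$L=A-P'(x)$$
has trivial kernel in $\ell^2(\Lambda)$.

For a differential equation, the derivative of $x$ would lie in this kernel. We apply $L$ to a band-limited derivative of $x$ and show that the result has a strict sign in Fourier space.

The use of invariant cones for lattice waves follows Herrmann [12] (see also [16]). Fourier-side positivity is a known tool for solitary waves [1]. A Fourier description of the two symmetry classes appears in [13].

### 5.1 An invariant cone

Let $\tilde x(\theta)=\frac1{2\pi}\sum_{k\in\Lambda}x_ke^{-ik\theta}$. Then
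$$\tilde x(\theta+2\pi)=\sigma\tilde x(\theta),\qquad\widetilde{xy}(\theta)=\int_{-\pi}^\pi\tilde y(\theta-\eta)\tilde x(\eta)\,d\eta,$$
and $A$ acts as multiplication by $\varepsilon+4\sin^2(\theta/2)$.

Let $\mathcal C$ be the set of even $x\in\ell^2(\Lambda)$ such that

- (i) $x_k$ is nonnegative and nonincreasing in $|k|$;
- (ii) $\tilde x$ is nonnegative and nonincreasing on $(0,\pi)$, up to a null set.

This is a closed convex cone. It contains the indicator of $\{\pm k_0\}$.

For $\theta,\eta\in(0,\pi]$ we have $|\theta-\eta|\le\min(\theta+\eta,\,2\pi-\theta-\eta)$. Therefore every $y\in\mathcal C$ satisfies
$$|\tilde y(\theta+\eta)|\le\tilde y(\theta-\eta)\qquad\text{for each such }\eta\text{ and almost every such }\theta. \tag{10}$$

**Lemma 6.** *The cone $\mathcal C$ is closed under products and under $A^{-1}$. In particular $P(x),P'(x)\in\mathcal C$ whenever $x\in\mathcal C$.*

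*Proof.* Let $x,y\in\mathcal C$. Property (i) for $xy$ is clear. On $(-\pi,\pi)$, the function $\tilde x$ is a positive superposition of indicators of intervals $(-\alpha,\alpha)$ with $\alpha\le\pi$. So $\widetilde{xy}$ is a positive superposition of the functions
$$\int_{\theta-\alpha}^{\theta+\alpha}\tilde y=\int_0^\alpha\big(\tilde y(\theta-\eta)+\tilde y(\theta+\eta)\big)\,d\eta .$$
By (10), each is nonnegative on $(0,\pi)$ and has derivative $\tilde y(\theta+\alpha)-\tilde y(\theta-\alpha)\le0$. This proves (ii).

Now let $y=A^{-1}x$. Property (ii) holds because the multiplier of $A^{-1}$ is positive and decreasing on $(0,\pi)$. At a negative minimum of $y$ we would have $(Ay)_k<0$, so $y\ge0$. The same argument applies to $d_k=y_k-y_{k+1}$ on $k\ge k_0$. Indeed $Ad\ge0$ there, and the boundary condition is $d_{-1}=-d_0$ or $d_{-1/2}=0$. So $d\ge0$, which proves (i). ∎

**Lemma 7.** *For both lattices, (9) has a solution $x\in\mathcal C\setminus\{0\}$.*

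*Proof.* We use Nehari's method inside the cone. Let $Q'=P$ with $Q(0)=0$, and put $E(x)=\frac12\langle Ax,x\rangle-\sum Q(x_k)$.

For $x\in\mathcal C\setminus\{0\}$, the function $t\mapsto\langle P(tx),x\rangle/t$ increases from $0$ to $\infty$ with positive derivative. So $E(tx)$ has a unique maximum point $t(x)>0$, and $t(x)x$ lies in
$$\mathcal N=\{x\in\mathcal C\setminus\{0\}:\langle Ax,x\rangle=\langle P(x),x\rangle\}.$$
On $\mathcal N$ we have $E(x)\ge\frac16\langle Ax,x\rangle$, because $3Q(\xi)\le \xi P(\xi)$ for $\xi\ge0$. We also have $\varepsilon\le P(x_{k_0})/x_{k_0}$, which bounds $x_{k_0}$ away from $0$.

A minimizing sequence $x^{(j)}$ for $E$ on $\mathcal N$ is thus bounded in $\ell^2$. By (i), $x^{(j)}_k\le C(1+|k|)^{-1/2}$. A subsequence converges weakly and pointwise to some $x\in\mathcal C\setminus\{0\}$. Since $Q(\xi)=O(\xi^3)$, dominated convergence and weak lower semicontinuity give
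$$E(t(x)x)\le\liminf E(t(x)x^{(j)})\le\liminf E(x^{(j)}).$$
So the infimum is attained. Call a minimizer $x$.

Let $d=A^{-1}P(x)-x$. By Lemma 6, $x^\tau=x+\tau d\in\mathcal C\setminus\{0\}$ for $0\le\tau<1$. The function $t(x^\tau)$ is differentiable by the implicit function theorem, and $E'(x)x=0$. Hence
$$0\le\frac{d}{d\tau}\Big|_{\tau=0}E\big(t(x^\tau)x^\tau\big)=E'(x)d=-\langle Ad,d\rangle .$$
So $d=0$. ∎

Fix such a solution $x$. Each power $x^j$, $j\ge1$, lies in $\mathcal C\setminus\{0\}$ and decays exponentially. Its transform is therefore real analytic and cannot vanish on an interval. By (ii),
$$\widetilde{x^j}>0\quad\text{on }(0,\pi). \tag{11}$$

### 5.2 The band-limited derivative

Define $D$ by $\widetilde{Dy}(\theta)=i\theta\,\tilde y(\theta)$ for $|\theta|<\pi$. This operator is bounded on $\ell^2$, commutes with $A$, and maps real even sequences to real odd ones.

For odd $\psi$, let $\psi^\flat$ be the restriction of $-i\tilde\psi$ to $(0,\pi)$. The map $\psi\mapsto\psi^\flat$ is a bijection from the odd sequences in $\ell^2$ onto real $L^2(0,\pi)$, and $\langle\psi,\chi\rangle=4\pi\int_0^\pi\psi^\flat\chi^\flat$. For $y\in\mathcal C$,
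$$(y\psi)^\flat(\theta)=\int_0^\pi\big(\tilde y(\theta-\eta)-\tilde y(\theta+\eta)\big)\psi^\flat(\eta)\,d\eta , \tag{12}$$
and this kernel is nonnegative by (10).

**Lemma 8.** *Almost everywhere on $(0,\pi)$ we have $(Dx)^\flat>0$ and $\sigma\,(LDx)^\flat>0$.*

*Proof.* The first claim follows from (11).

For $y=x^j$ consider the defect in the Leibniz rule,
$$B_j=D(xy)-x\,Dy-y\,Dx .$$
Let $[\xi]\in(-\pi,\pi]$ denote $\xi$ modulo $2\pi$. For $0<\theta<\pi$,
$$B_j^\flat(\theta)=\int_{-\pi}^{\pi}\big(\theta-[\theta-\eta]-\eta\big)\,\tilde y(\theta-\eta)\,\tilde x(\eta)\,d\eta .$$
The first factor equals $2\pi$ for $\eta<\theta-\pi$ and $0$ otherwise. Replacing $\eta$ by $-\eta$ and using $\tilde y(\xi)=\sigma\tilde y(2\pi-\xi)$, we get
$$B_j^\flat(\theta)=2\pi\sigma\int_{\pi-\theta}^{\pi}\tilde y(2\pi-\theta-\eta)\,\tilde x(\eta)\,d\eta .$$
Both arguments lie in $(0,\pi)$, so $\sigma B_j^\flat>0$ by (11).

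Put $R_j=D(x^j)-jx^{j-1}Dx$. Then $R_1=0$ and $R_{j+1}=B_j+xR_j$. By (12) and induction, $\sigma R_j^\flat>0$ for all $j\ge2$. Finally, (9) gives
$$LDx=D(P(x))-P'(x)Dx=\sum_{j\ge2}b_jR_j,$$
with convergence in $\ell^2$. The $b_j$ are nonnegative and not all zero. ∎

### 5.3 The kernel of $L$ is trivial

Let $L_+$ be $L$ on $\ell^2(\{k>k_0\})$, with zero boundary value at $k_0$. Both $L$ and $L_+$ are compact perturbations of operators bounded below by $\varepsilon$. So their spectrum in $(-\infty,0]$ consists of eigenvalues.

**Lemma 9.** *The operator $L_+$ is positive definite.*

*Proof.* Suppose not, and let $\lambda\le0$ be its lowest eigenvalue.

*Case $\Lambda=\mathbb Z$.* Here $L_+$ is equivalent to $L$ on odd sequences. Apply (12) with $y=P'(x)\in\mathcal C$. It shows that replacing $\psi^\flat$ by $|\psi^\flat|$ does not increase $\langle L\psi,\psi\rangle$, while the norm is unchanged. So there is an odd eigenvector $\psi\neq0$ for $\lambda$ with $\psi^\flat\ge0$. Lemma 8 gives
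$$0<\langle\psi,LDx\rangle=\lambda\langle\psi,Dx\rangle\le0,$$
a contradiction.

*Case $\Lambda=\mathbb Z+\frac12$.* Replacing $\psi_k$ by $|\psi_k|$ gives a nonnegative eigenvector $\psi$. It is strictly positive, since a zero would propagate to its neighbours.

Let $d_k=x_{k-1}-x_k\ge0$ for $k\ge\frac12$. Then $d_{1/2}=0$ and $d\not\equiv0$. For $k>\frac12$,
$$(L_+d)_k=P(x_{k-1})-P(x_k)-P'(x_k)d_k\ge0 .$$
The inequality is strict wherever $d_k>0$, because $P$ is strictly convex on $[0,\infty)$. So $0<\langle\psi,L_+d\rangle=\lambda\langle\psi,d\rangle\le0$, again a contradiction. ∎

By Lemma 9 and symmetry, the quadratic form of $L$ is positive definite on
$$Z=\{\psi:\psi_{k_0}=\psi_{-k_0}=0\}.$$
This subspace has codimension $1$ if $\sigma=1$, and codimension $2$ if $\sigma=-1$.

On the other hand,
$$\langle Lx,x\rangle=-\sum_j(j-1)b_j\sum_kx_k^{j+1}<0.$$
If $\sigma=-1$, Lemma 8 also gives $\langle LDx,Dx\rangle<0$, and $\langle Lx,Dx\rangle=0$ by parity. So in both cases the form is negative definite on a subspace $Y$ with $\dim Y=\operatorname{codim}Z$.

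Suppose $L\psi=0$ with $\psi\ne0$. Then $\psi\notin Y$, and the form is nonpositive on $Y\oplus\mathbb R\psi$. By dimension, this space contains a nonzero element of $Z$, which is impossible. Hence $\ker L=0$, and both homoclinic orbits are transversal.

### 5.4 These orbits are the first intersections

The reflection $k\mapsto-k$ acts on orbits, and so on the points $(x_{k_0},x_{k_0}-x_{k_0-1})$. This involution exchanges the stable and unstable manifolds. Its fixed curve is $\{2p+f(x)=0\}$ for $\Lambda=\mathbb Z$, and $\{p=0\}$ for $\Lambda=\mathbb Z+\frac12$. Our homoclinic point lies on that curve. It suffices to show that the stable arc from the origin to this point has no interior point on the curve.

For $0\le t\le x_{k_0}$, fix $\xi_{k_0}=t$, start from $\xi_k=0$ for $k>k_0$, and iterate
$$\xi_k\longmapsto\frac{\xi_{k+1}+\xi_{k-1}+P(\xi_k)}{2+\varepsilon}\qquad(k>k_0).$$
By induction, the iterates increase and are bounded by $x$. They are continuous, convex and nondecreasing in $t$, and they vanish at $t=0$.

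Their limit $\xi(t)$ solves (9) for $k>k_0$ and satisfies $0\le\xi(t)\le x$. Each $\xi_k(t)$ is convex and lower semicontinuous on a closed interval, hence continuous.

At $t=x_{k_0}$, the difference $e=x-\xi\ge0$ satisfies
$$L_+e=P(x)-P(\xi)-P'(x)e\le0 .$$
So $\langle L_+e,e\rangle\le0$, and $e=0$ by Lemma 9.

Extend the solution one step backwards:
$$\xi_{k_0-1}(t)=(2+\varepsilon)t-P(t)-\xi_{k_0+1}(t).$$
The curve $t\mapsto(t,\,t-\xi_{k_0-1}(t))$ is an injective arc from the origin to our homoclinic point. Since $0\le\xi_k(t)\le x_k$ for $k\ge k_0$, a fixed iterate of $F$ maps it into the local stable manifold. So it is the stable arc in question.

This arc meets the symmetry curve exactly at the zeros of $\xi_{-1}(t)-\xi_1(t)$ if $\Lambda=\mathbb Z$, and of $\xi_{-1/2}(t)-t$ if $\Lambda=\mathbb Z+\frac12$. Each of these functions is strictly concave and vanishes at $t=0$ and $t=x_{k_0}$. It is therefore positive in between. The reflected arc is the initial piece of the unstable branch in $x>0$, and it too meets the curve only at its endpoints. This proves Theorem 3. ∎
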